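\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{problem}[subsection]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\begin{document}
\title[Fibrations of relative dimension two]
{On Shokurov's constant for fibrations of relative dimension two:\\
the case of canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the optimal constant in the M\textsuperscript{c}Kernan--Shokurov
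conjecture for canonical singularities and relative dimension two is $1/9$.
In particular, every fiber of a three-dimensional del Pezzo fibration with
canonical singularities has log canonical threshold at least $1/9$.
\end{abstract}

\maketitle

\section*{Introduction}
This paper concerns the way in which singularities of the total space of a
Fano fibration control those of its fibers and of its base. We work over
$\CC$ and write $a(E,X,B)$ for log discrepancies.

\begin{definition}\label{def}
A {\it log Calabi--Yau fibration} $f\colon(X,B)\to Z$ consists of a projective
contraction of normal quasi-projective varieties and an $\RR$-divisor $B$ with
effective horizontal part, such that $K_X+B\sim_\RR0$ over $Z$. Let $P$ be a
prime divisor on a birational model $Z'$ of $Z$. A prime divisor $E$ over $X$
{\it lies over} $P$ if its center on $Z'$ is $P$. Put
$$
t_P:=\inf\{a(E,X,B)/\ord_E(P)\mid E\text{ lies over }P\}.
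$$
\end{definition}

Thus $t_P$ is the log canonical threshold of the fiber over the generic point
of $P$. It is also the log discrepancy of $P$ for the generalized pair
$(Z,B_Z+M_Z)$ of the canonical bundle formula. Extending a conjecture of
M\textsuperscript{c}Kernan, Shokurov conjectured that
$t_P\ge\delta(r,\epsilon)>0$ for $\epsilon$-lc fibrations of Fano type and
relative dimension $r$ (see \cite{AB}, \cite[Conjecture 1.5]{HJL}). As in
\cite{HJL}, we impose the condition $a(E,X,B)\ge\epsilon$ only on vertical
divisors. The existence of $\delta$ was established by Birkar \cite{Bi}; see
\cite{BC} for the vertical version.

\begin{problem}\label{problem}
Find the optimal value of $\delta(r,\epsilon)$, first of all for canonical
singularities, that is, for $\epsilon=1$.
\end{problem}

For $r=1$ the answer is known. Han, Jiang and Luo \cite{HJL} proved that
$\delta(1,1)=1/2$, as Shokurov had predicted, and B.~Chen \cite{C1} found
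$\delta(1,\epsilon)$ for all $\epsilon\le1$. For $r=2$, Mori and Prokhorov
\cite{MP} bounded by $6$ the multiplicities of irreducible fibers of terminal
del Pezzo fibrations. For canonical toric fibrations B.~Chen \cite{C2} bounded
multiplicities by $128$ and log discrepancies of the base by $1/128$.

We show in Theorem~\ref{main} that $\delta(2,1)=1/9$. Nothing is assumed
about the Gorenstein index, the relative Picard number or the dimension of
the base. After a base change, a divisor computing $t_P$ becomes a del Pezzo
surface $S$ with an automorphism $g$. The condition on discrepancies then
restricts the weights of the powers of $g$ on the index-one covers of points
of $S$. We prove that these local restrictions are incompatible if $t_P<1/9$.
Problem~\ref{problem} for $r=2$ and $\epsilon<1$ is not treated here.

\section{Preliminary results}

\subsection{}\label{T}
A klt surface point with a $\QQ$-Gorenstein smoothing is called a
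{\it T-point}. By \cite[\S3]{KSB} it is either Du Val of type $D$ or $E$, or
the cyclic quotient point
$$
\{xy=z^{d_0n}\}/\boldsymbol\mu_n(1,-1,a),\qquad (a,n)=1,
$$
of index $n$ and order $d_0n^2$. We allow smooth points, and we write $[4]$
for $\frac14(1,1)$. The index-one cover of the smoothing is a deformation of
the index-one cover of the point. A cone with primitive generators $v,v'$
gives a T-point if and only if $\det(v,v')$ divides the square of the lattice
length of $v-v'$. Then the segment $[v,v']$ has height $n$ and length $d_0n$.
For a del Pezzo surface $S$ with T-points and degree $d=K_S^2$ we have
(see \cite{HP})
\begin{equation}\label{noether}
h^0(-K_S)=d+1,\qquad d+\rho(S)+\textstyle\sum\mu_p=10.
\end{equation}
Here $\mu_p$ is the Milnor number; for a cyclic point $\mu_p=d_0-1$.

\begin{definition}
A {\it standard germ} is a log Calabi--Yau fibration $(X,B)\to(Z,o)$ over a
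smooth curve germ such that
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item $B$ is a $\QQ$-divisor, and $a(E,X,B)\ge1$ for all $E$ over $o$;
\item the generic fiber $X_\eta$ is a smooth del Pezzo surface, and the
monodromy around $o$ has invariants of rank one on its geometric Picard group.
\end{enumerate}
\end{definition}

We denote by $t$ a local parameter at $o$ and by $\Omega$ a root of a rational
pluricanonical form with $\operatorname{div}\Omega=-B$. This form defines the
crepant boundary on every birational model. By (i) the pair is lc near the
central fiber.

\begin{lemma}\label{reduce}
Let $(X,B)\to Z$ be a log Calabi--Yau fibration whose general fiber is a
rational surface. Suppose that $a(E,X,B)\ge1$ for all $E$ over $P$ and that
$t_P<1/9$. Then there is a standard germ with $t_o<1/9$.
\end{lemma}

\begin{proof}
On a log resolution over the generic point of $P$, the condition on
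discrepancies says that vertical coefficients are at most $0$ and horizontal
ones are at most $1$. So $B$ can be approximated by $\QQ$-divisors with the
same properties. Cutting $Z'$ by general hyperplanes, we may assume that $Z$
is a curve and $P=o$.

Replace $X_\eta$ by its minimal resolution. Then replace $Z$ by an \'etale
neighborhood of $o$, so that the Galois group and the local monodromy have
the same image in the automorphism group of the geometric Picard group.
Finally run the Minimal Model Program on $X_\eta$. The boundary stays
effective on the generic fiber. We obtain a standard germ or a factorization
$X\to W\to Z$ into two fibrations in rational curves.

In the second case all thresholds of $(X,B)\to W$ at divisors over $o$ are at
least $1/2$, by \cite[Theorem 1.10]{HJL}. The moduli part is b-semiample by
\cite[Theorem 8.1]{PS}. Its general member gives a log Calabi--Yau fibration
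$(W,\Theta)\to Z$ whose log discrepancies over $o$ are at least $1/2$ and do
not exceed these thresholds. Since $\delta(1,1/2)=1/8$ by
\cite[Theorem 1.4]{C1}, we get $t_o\ge1/8$, a contradiction.
\end{proof}

\begin{definition}
A {\it model} of a standard germ is a flat projective family $Y$ over a cover
$t=s^m$ with the following properties. Its generic fiber is the base change
of $X_\eta$, the Galois group acts regularly on $Y$, the divisor $-K_Y$ is
$\QQ$-Cartier and ample, and the central fiber $S$ is klt. Let $g$ be the
Galois automorphism with $g^*s=e^{2\pi i/m}s$. We use the same letter for its
restriction to $S$. Define the number $c$ by writing locally
\begin{equation}\label{omega}
\Omega=s^{mc}\,h^{-1/n}\,\frac{ds}{s}\wedge\omega .
\end{equation}
Here $\omega$ generates the relative canonical sheaf of the index-one cover,
and $h$ is a regular function which does not vanish identically on $S$.
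We refer to the model as $(S,g,c)$.
\end{definition}

The surface $S$ is a del Pezzo surface with T-points. The specialization map
on $H^2(S,\QQ)$ preserves the intersection form and is therefore injective.
Hence the $g$-invariant Picard number $\rho(S)^g$ equals $1$.

The next lemma is a version of the construction of Li and Xu \cite{LX}.

\begin{lemma}\label{exist}
Every standard germ has a model with $c=t_o$.
\end{lemma}

\begin{proof}
Let $(W,B_W)\to(X,B)$ be a log resolution which also resolves the central
fiber and carries an anti-ample exceptional divisor. Take an ample
$\QQ$-divisor on $X$ extending $-K_{X_\eta}$. Let $H$ be a general ample
$\QQ$-divisor on $W$ obtained from its pull-back by a small exceptional and
vertical perturbation. Adding exceptional and vertical divisors to $H$, we get
$B'\sim_\QQ-K_W$ with horizontal coefficients less than $1$.

For small $\varepsilon>0$, add to $(1-\varepsilon)B_W+\varepsilon B'$ the
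largest multiple of the fiber that keeps the pair lc, and call the result
$\Gamma$. For a general perturbation exactly one component $E$ of $\Gamma$
has coefficient $1$, and $E$ computes $t_o$. Choose $F\ge0$ such that
$\Gamma+F$ is a plt boundary, where the support of $F$ consists of all the
other components of the fiber and all horizontal exceptional divisors. Since
$K_W+\Gamma+F\sim_\QQ F$, the negativity lemma and Zariski's lemma show that
the corresponding Minimal Model Program over $Z$ contracts exactly the
components of $F$.

We get a $\QQ$-factorial plt pair $(X',E)$ with generic fiber $X_\eta$ and
central fiber $mE$. As $\rho(X'/Z)=1$, the divisor $-K_{X'}$ is ample. The
normalized base change $Y\to X'$ by $t=s^m$ is \'etale in codimension one.
So $(Y,S)$ is plt, and the connected Cartier divisor $S$ is klt.
\end{proof}

\begin{lemma}\label{degenerate}
Let $(S,g,c)$ be a model. Consider a $g$-equivariant test configuration of
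$(S,-K_S)$, possibly a product one, with klt central fiber $S'$ and induced
action $\lambda$ of $\CC^*$ on $S'$. Then for $M\gg0$ there is a model
$$
\bigl(S',\ \lambda(e^{2\pi i/mM})\,g,\ c+O(1/M)\bigr).
$$
\end{lemma}

\begin{proof}
Embed the family $Y$ equivariantly by a large multiple of $-K_Y$, so that
$\lambda$ becomes a one-parameter group of projective transformations
commuting with $g$. For $M\gg0$ the family $\lambda(s_1)Y_{s_1^M}$ has the
same limit in the Hilbert scheme as $\lambda(s_1)S$, namely $S'$. The
hyperplane class remains a multiple of the anticanonical class, because $S'$
is irreducible. The Galois generator acts on $S'$ as stated. The exponent of
$s_1$ in \eqref{omega} differs from $mMc$ by a number which is computed on the
test configuration, and so is independent of $M\gg0$.
\end{proof}

\section{Ages and their computation}

\subsection{}
A semi-invariant has {\it angle} $\theta\in\RR/\ZZ$ if it is multiplied by
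$e^{2\pi i\theta}$. We write $\{\theta\}\in[0,1)$ for the fractional part. Let
$p\in S$ be a fixed point of $g^k$, and let $\gamma$ be a lift of $g^k$ to the
index-one cover of $(S,p)$. Write this cover as a hypersurface
$\phi(x_1,x_2,x_3)=0$, where $x_i$ and $\phi$ have angles $\theta_i$ and
$\varphi$. Put
$$
\age(\gamma):=\{\theta_1\}+\{\theta_2\}+\{\theta_3\}-\{\varphi\}.
$$
These numbers are called the {\it ages of} $g^k$. Any equivariant presentation
as a complete intersection gives the same alternating sum. At a smooth point
it is the Reid--Tai sum. Modulo $1$ it is the angle of a generator of the
canonical sheaf.

The following inequality is our main tool. Its proof adapts Reid's computation
of discrepancies of hyperquotients \cite{R}.

\begin{proposition}\label{ages}
For any model and any $k\ge1$, all ages of $g^k$ are at least $1-kc$.
\end{proposition}

\begin{proof}
The index-one cover of $Y$ is given by a semi-invariant equation
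$\Phi=\phi+s\psi=0$. Give $x_i$ the weight $\theta_i\in[0,1)$ and $s$ the
weight $k/m$, and let $w$ be the weighted order of $\Phi$. All monomials of
$\Phi$ have weights congruent to $\varphi$, so
$\age(\gamma)\ge\sum\theta_i-w$. As $\phi=0$ is Du Val, the weighted order of
$\phi$ is at most $\sum\theta_i$. If that order exceeds $w$, then
$\age(\gamma)\ge1$ and we are done.

Otherwise substitute $x_i=\tau^{\theta_i}x_i'$, $s=\tau^{k/m}$ and put
$\Phi'=\tau^{-w}\Phi$. This function is holomorphic, and the hypersurface
$V=\{\Phi'=0\}$ meets $\{\tau=0\}$ in a non-empty divisor. The substitution
defines a single-valued meromorphic map from $V$ to $X$. By \eqref{omega} the
pull-back of $\Omega$ is a constant multiple of
$$
\tau^{a-1}h^{-1/n}\operatorname{Res}
\frac{d\tau\,dx_1'\,dx_2'\,dx_3'}{\Phi'},
\qquad a=kc+\sum\theta_i-w .
$$
By adjunction the residue has order at most $0$ along every divisor of the
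normalization of $V$.

On a log resolution of $X$, the form $\Omega$ is a logarithmic form times a
monomial. The exponents of this monomial are non-negative, and they are at
least $1$ along the central fiber. So the pull-back of $\Omega$ has no pole
along $\tau=0$. Hence $a\ge1$.
\end{proof}

\subsection{Complete intersections}\label{ci}
Suppose that $R=\bigoplus H^0(-nK_S)$ is a complete intersection. Choose
semi-invariant generators of degrees $a_i$ and angles $\theta_i$, and relations
of degrees $b_j$ and angles $\varphi_j$. Since $\sum a_i-\sum b_j=1$, we can
rescale the action so that $\sum\theta_i=\sum\varphi_j$. For $\sigma\in\RR/\ZZ$
put
$$
A_k(\sigma):=\sum\{k\theta_i-a_i\sigma\}-\sum\{k\varphi_j-b_j\sigma\},
\qquad J_k(\sigma):=A_k(\sigma)+\{\sigma\}-2 .
$$
Then $J_k$ is an integer-valued step function of mean zero. It jumps up at the
solutions of $a_i\sigma=k\theta_i$. It jumps down at $0$ and at the solutions
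of $b_j\sigma=k\varphi_j$. Such functions go back to Landau; see \cite{Bo} for
their relation to quotient singularities.

\begin{lemma}\label{step}
The minimum of $A_k$ is an age of $g^k$ and is at most $1$. In particular, if
$kc<1$, then $J_k\ge-\one_{(0,kc)}$ away from the jumps.
\end{lemma}

\begin{proof}
The function $A_k$ is left continuous and has slope $-1$. So its minimum is
attained at a point $\sigma_0$ with more jumps up than down. The product of
$g^k$ with the scalar of angle $-\sigma_0$ has more invariant generators than
invariant relations. Therefore it fixes a point of $\operatorname{Spec}R$
other than the vertex. A slice to the $\CC^*$-orbit of this point is the
index-one cover of $S$, and the age there is $A_k(\sigma_0)$. Finally, either
$J_k\le-1$ on some interval or $J_k=0$ away from the jumps. In both cases
$\min A_k\le1$. The last assertion follows from Proposition~\ref{ages}.
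\end{proof}

\subsection{Toric surfaces}\label{toric}
Now let $S$ be toric with $\rho(S)=1$. Let $v_1,v_2,v_3$ be the primitive
generators of its fan in a lattice $\Lambda$, in counterclockwise order;
indices are taken modulo $3$. The cone $\langle v_i,v_{i+1}\rangle$ gives a
T-point $p_i$ of index $n_i$ and order $\delta_i=d_in_i^2$. Let $z_i$ be the
linear function equal to $1$ on $[v_i,v_{i+1}]$. Put $\Delta=\sum\delta_i$ and
$b_i=\Delta/(\delta_{i-1}\delta_i)$. Then
\begin{equation}\label{linear}
\sum\delta_iz_i=0,\qquad z_i-z_{i-1}=b_i\det(v_i,\cdot),\qquad
\sum b_i=\frac{\Delta^2}{\delta_1\delta_2\delta_3}=d .
\end{equation}
By \eqref{noether} we have $d+\sum d_i=12$. Moreover $dd_1d_2d_3=M^2$ and
$\Delta=Mn_1n_2n_3$ for an integer $M$. This leaves the following values of
$(d_1,d_2,d_3)_M$, up to order (cf.\ \cite[Theorem 4.1]{HP}):
\begin{equation}\label{list}
\begin{array}{ll}
d\ge5:&(1,1,1)_3,\ (1,1,2)_4,\ (1,2,3)_6,\ (1,1,5)_5;\\
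d\le4:&(2,2,4)_8,\ (1,2,6)_6,\ (3,3,3)_9,\ (1,1,8)_4,\ (1,3,6)_6,\\
&(2,4,4)_8,\ (1,1,9)_3,\ (1,2,8)_4,\ (1,5,5)_5,\ (2,3,6)_6.
\end{array}
\end{equation}
Also $d\delta_i>4$ by \eqref{linear}. So $d\ge5$ if some $p_i$ is smooth.

Consider the element of the torus given by a general
$x\in\Lambda_\RR/\Lambda$, and put
\begin{gather*}
\alpha_i=\{n_iz_i(x)\},\qquad L_i=n_i\{d_i\alpha_i\},\qquad
\varphi_i=\{\det(v_i,x)\},\\
\gamma_i=\lfloor d_i\alpha_i\rfloor/d_i,\qquad
\ell_i=\tfrac12d_i(\gamma_i-\tfrac12)^2 .
\end{gather*}
Its $n_i$ lifts at $p_i$ correspond to the points $y\in x+\Lambda$ with
$0<z_i(y)<1$ and $0<\det(v_i,y)<n_i$. The coordinates of \ref{T} then have
angles $\det(v_i,y)/n_i$, $\det(y,v_{i+1})/n_i$ and $z_i(y)$, and the equation
has angle $L_i/n_i$. So the age is $z_i(y)$ if $\det(v_i,y)<L_i$, and
$z_i(y)+1$ otherwise. In the first case we call the lift {\it low}. There is a
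symmetric criterion in terms of $\det(y,v_{i+1})$.

The determinants $\det(v_i,y)$ run over $\varphi_i,\dots,\varphi_i+n_i-1$, and
$\varphi_{i+1}\equiv\varphi_i-L_i$ modulo $1$. Hence the number $N_i$ of low
lifts at $p_i$ satisfies
\begin{equation}\label{count}
N_i=L_i-\varphi_i+\varphi_{i+1},\qquad \sum N_i=\sum L_i>0 .
\end{equation}

\begin{lemma}\label{pick}
We have
\begin{equation}\label{identity}
\sum_{\rm low}(\age-\tfrac12)+\sum\ell_i
+\frac12\sum b_i(\varphi_i-\tfrac12)^2-\sum\frac{L_i^2}{2\delta_i}=\frac12 .
\end{equation}
Define $\xi\in\Lambda_\RR$ by $z_i(\xi)=(N_i-L_i)/\delta_i$, and put
$$
Q_i:=\sum_{{\rm low\ at\ }p_i}(\age-\tfrac12)
-\frac{N_i(L_i-N_i/2)}{\delta_i}+\ell_i .
$$
Then $\sum Q_i\le1/2$. In the case of equality
$\varphi_i+\det(v_i,\xi)=1/2$ for all $i$.
\end{lemma}

\begin{proof}
Move $x$ together with its low lifts, keeping the $\gamma_i$ fixed and
continuing $L_i$, $\varphi_i$ linearly. By \eqref{linear} and \eqref{count}
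the differential of the left side of \eqref{identity} is
$$
\sum(N_i+\varphi_i-\varphi_{i+1}-L_i)\,dz_i=0 .
$$
When $\varphi_i$ crosses an integer, one low lift passes between $p_{i-1}$ and
$p_i$ without changing its age. When $\alpha_i$ increases to
$\gamma'=\gamma_i+1/d_i$, all $n_i$ lifts at $p_i$ are low. Their contribution
together with $\ell_i-L_i^2/(2\delta_i)$ tends to
$$
(\gamma'-\tfrac12)+\tfrac12d_i(\gamma_i-\tfrac12)^2-\tfrac1{2d_i}
=\tfrac12d_i(\gamma'-\tfrac12)^2 ,
$$
which is the limit from the other side. So the left side is constant.

Let $x\to0$ with $z_1>0>z_2>z_3$. There is one low lift at $p_1$, with age
tending to $0$. All lifts at $p_2$ are low. At $p_3$ all are low except one,
for which $z_3\to1$. The constant is therefore $(d+\sum d_i)/8-1=1/2$.

The linear continuation has zero differential everywhere, so we may evaluate
it at $x+\xi$. This gives
$\sum Q_i+\frac12\sum b_i(\varphi_i+\det(v_i,\xi)-\frac12)^2=\frac12$.
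\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $f\colon(X,B)\to Z$ be a log Calabi--Yau fibration whose general fiber is a
rational surface, and let $P$ be a prime divisor over $Z$. If $a(E,X,B)\ge1$
for every $E$ lying over $P$, then $t_P\ge1/9$. The bound is attained, so that
$\delta(2,1)=1/9$.
\end{theorem}

\begin{corollary}
Let $f\colon X\to Z$ be a contraction of relative dimension two, where $X$ has
canonical singularities and $-K_X$ is $f$-nef and $f$-big. Then, for every
prime divisor $P\subset Z$, the pair $(X,\frac19f^*P)$ is lc over the generic
point of $P$. In particular, components of the fiber over that point have
multiplicity at most $9$. If $K_Z$ is $\QQ$-Cartier, then $Z$ is $\frac19$-lc.
\end{corollary}

Indeed, locally over $Z$ we take for $nB$ a general member of $|-nK_X|$, with
$n$ large and divisible, and use the inequality $a(P,Z,0)\ge t_P$.

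\begin{example}\label{example}
Let $\boldsymbol\mu_9$ act on $\PP^2\times\CC$ with weights $(0,4,7;1)$, and
let $X\to\CC/\boldsymbol\mu_9$ be the quotient. The action is free in
codimension one, so $-K_X$ is relatively ample. The three charts are
$\frac19(1,4,7)$, $\frac19(1,3,5)$ and $\frac19(1,2,6)$. They are canonical by
the Reid--Tai criterion. The central fiber has multiplicity $9$.
\end{example}

\subsection{}\label{assume}
Suppose that the inequality in Theorem~\ref{main} fails. By
Lemmas~\ref{reduce} and \ref{exist} there is a model $(S,g,c)$ with $c<1/9$.
By Proposition~\ref{ages},
\begin{equation}\label{star}
\text{every age of $g^k$ is at least }1-kc>1-k/9 .
\end{equation}
In particular, $g$ has order at least $10$ on $S$. Among all models with
$c<1/9$ choose one with a torus $T\subset\operatorname{Aut}S$ that commutes
with $g$ and has the largest possible dimension. By Lemma~\ref{degenerate} for
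product configurations, we may assume that $g$ avoids any given proper closed
subset of $gT$.

First we dispose of surfaces of small degree.

\begin{lemma}\label{low}
In the assumptions of \textup{\ref{assume}} the following cases are impossible:
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item $S$ is Gorenstein and $d\le3$;
\item $d=1$, $S$ has index two, and every non-Gorenstein point either is of
type $[4]$ or has its two toric branches interchanged by $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R$ is that of a cubic, of a quartic $w^2=\phi_4(x_0,x_1,x_2)$, or of
a sextic $y^2=\phi_6(u,v,x)$ in $\PP(1,1,2,3)$. In case (ii) this follows by
restriction to a smooth curve in $|-2K_S|$. Such a curve exists by the smooth
divisor theorem of \cite{AN}, it has genus two, and $-K_S$ restricts to its
canonical class.

The jumps of $J_1$ which come from $w$ or $y$ cancel against jumps coming
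from the equation. The remaining jumps down are at $0$ and at
$a+\frac1\nu\ZZ$ for some $a$, where $\nu=3$ if $d=1,3$ and $\nu=2$ if $d=2$.
The equation has angle $ba$, where $b$ is its degree.

Let $\eta\in[0,c]$ be the least number such that $J_1\ge0$ outside $[0,\eta]$.
Then one of the jumps up is at $\eta$. The function $J_1+\one_{(0,\eta)}$ is
non-negative and has integral $\eta$, so it is a sum of characteristic
functions of intervals. Thus the other jumps up are at the points
\begin{equation}\label{match}
a+l/\nu-\varepsilon_l\quad(l=0,\dots,\nu-1),\qquad
\varepsilon_l\ge0,\quad\sum\varepsilon_l=\eta .
\end{equation}

\subsubsection{Subcase $d=2$ or $3$}
Let $x_0$ be the coordinate of angle $\eta$. Put $A=\{da\}$,
$\varepsilon=\max\varepsilon_l$ and $\kappa=1/b$. Comparing jumps and means,
we get
$$
J_d=-\one_{(0,d\eta)}+\sum\one_{(A-d\varepsilon_l,A)}
-\one_{(A-\kappa,A)}+\one_{(A,A+\kappa)} .
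$$
This is negative on the non-empty interval $(A-\kappa,A-d\varepsilon)$. By
Lemma~\ref{step},
\begin{equation}\label{A}
\kappa\le A\le dc+d\varepsilon<2d/9 .
\end{equation}
Since $S$ is klt, its equation contains a monomial of degree $i\ge1$ in $x_0$.
Comparing its angle with $ba$ gives
$$
A\equiv j/i+\beta,\qquad 0\le j<i,\qquad \beta=d\eta-d\varepsilon'/i,
$$
where $\varepsilon'$ is a sum of $b-i$ of the numbers $\varepsilon_l$.

If $i=1$, then $j=0$ and $-(b-2)d\eta\le\beta\le d\eta$, against \eqref{A}. If
$i=d=3$, then directly $A=3\eta<\kappa$. In the other cases
$0\le\beta\le d\eta<\kappa$, so $j\ge1$ and
$$
A-d\varepsilon\ge\bigl(1-d(b-i)\eta\bigr)/i .
$$
For $(d,i)=(3,2),(2,2),(2,3),(2,4)$ the right side is at least $1/3$, $5/18$,
$7/27$, $1/4$ respectively. Each of these exceeds $dc$, against \eqref{A}.

\subsubsection{Subcase $d=1$}
The jumps up are at $\theta_u$, $\theta_v$, $\theta_x/2$ and
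$\theta_x/2+1/2$. No two of the points \eqref{match} are opposite. So we may
assume that $\theta_x=2\eta$ and $a=\eta+\frac12+\varepsilon_0$. Up to
interchanging $u$ and $v$,
$$
\theta_u=\tfrac16+2\varepsilon_0+\varepsilon_1,\qquad
\theta_v=-\tfrac16+2\varepsilon_0+\varepsilon_2,\qquad
\varphi=6\eta+6\varepsilon_0 .
$$
Note that $\theta_u,\theta_v\ne1/2$. The normalization of \ref{ci} gives
$\theta_y=\theta_u+\theta_v+\theta_x$.

We claim that $\varepsilon_0=0$. In case (i) this holds because $x^3$ occurs in
$\phi_6$. In case (ii) we have $\phi_6=x^2q(u,v)+\cdots$, where $q$ has rank
two for a point $[4]$ and rank one otherwise. If $q$ has rank one, we may take
$q=u^2$ or $v^2$. As the branches are interchanged, $\theta_v$ or $\theta_u$
then equals $1/2$. The same holds if $q$ contains both squares and
$\theta_u\ne\theta_v$. So $x^2uv$ has angle $\varphi$. This means that
$\eta+3\varepsilon_0=0$, and the claim follows.

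Now $\theta_u+\theta_v=\eta$ and $\theta_y=3\eta$. Put
$\beta=-\theta_v\in(\frac1{18},\frac16]$. Take $k=2$ if $\beta>\frac1{12}$ and
$k=3$ otherwise. Then $\frac16<k\beta\le\frac13$ and $k(\theta_u+\beta)<1$, so
$$
A_k(k\theta_u)=(1-k\theta_u-k\beta)+(1-2k\beta)+(1-3k\beta)-(2-6k\beta)
=1-k\theta_u .
$$
This is at most $1-k/6$, against Lemma~\ref{step} and \eqref{star}.
\end{proof}

Theorem~\ref{main} will follow from the next three lemmas.

\begin{lemma}\label{two}
$\dim T\ne2$.
\end{lemma}

\begin{proof}
Otherwise $S$ is toric, $g\in T$ and $\rho(S)=1$. We use the notation of
\ref{toric}, and call $p_i$ {\it active} if $N_i>0$.

Low ages at $p_i$ lie in $[1-c,1)$ and differ by multiples of $1/n_i$. So
$N_i\ge2$ would give $n_i>9(N_i-1)$. As $L_i<N_i+1$, we would get
$Q_i>N_i(\frac7{18}-\frac2{81})>\frac12$. We show below that all other $Q_j$
are non-negative. Thus $N_i\le1$ for all $i$.

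At an inactive point $Q_i=\ell_i$. If $N_i=1$, write the low age as $1-c_i$,
$0<c_i\le c$, and put $e_i=\delta_ic_i+L_i-1$. Since
$L_i\equiv\delta_i(1-c_i)$ modulo $n_i$, we have
$$
e_i+1\in n_i\ZZ_{>0},\qquad Q_i=\frac12-\frac{e_i+1/2}{\delta_i}+\ell_i .
$$
If $n_i=1$, then $e_i=0$, $\gamma_i=1-1/d_i$ and $Q_i=d_i/8$. If $n_i\ge2$, we
use $e_i<\delta_i/9+1$. For $\delta_i=4$ this gives $e_i=1$, $Q_i=1/4$ and
$L_i>14/9$. For $\delta_i=8$ it gives $Q_i\ge5/16$. The value $\delta_i=9$ is
impossible, and for $\delta_i\ge12$ we get $Q_i>19/72$.

By Lemma~\ref{pick}, two active non-Gorenstein points would both have order
$4$. Then $\sum L_i>3$, against \eqref{count}. So there is at most one such
point. Let $G$ be the sum of the $d_i$ over the active Gorenstein points.

\subsubsection{Subcase: $p_1$ is active and non-Gorenstein}
Write $e=e_1\ge1$ and $\delta=\delta_1$. Let $\ell$ be the sum of $\ell_1$ and
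of the $\ell_i$ at inactive points. By \eqref{count} we have $L_1-1\le Gc$.
Together with Lemma~\ref{pick} this gives
\begin{equation}\label{e}
9e<\delta+G,\qquad (e+\tfrac12)/\delta\ge G/8+\ell .
\end{equation}

Let $G\ge2$. If $\delta\ge8$, then
$(e+\frac12)/\delta<\frac{25}{144}+\frac G{72}<\frac G8$. If $\delta=4$, then
\eqref{e} requires both $G\ge6$ and $G\le3$.

Let $G=1$. Then some $p_i$ is smooth, so $d\ge5$. By \eqref{list} one of the
other two $d_j$ is $1$ or $3$, whence $\ell\ge1/24$. So
$9e\le\delta\le6e+3$. This forces $e=1$ and $\delta=9$, while $n_1\mid e+1$.

Thus $G=0$ and $\sum L_i=1$. We claim that $\ell\ge1/8$. This is clear if some
$d_i=1$, and also for $(3,3,3)$. For $(2,2,4)$, $(2,4,4)$ and $(2,3,6)$ it
holds unless $\gamma_i=1/2$ for all even $d_i$; suppose the latter. In these
three cases $\Delta$ is even. So $n_i$ is even when $d_i=3$, and $4\mid\Delta$.
All $d_in_i$ are even, so \eqref{linear} shows that
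$\sum d_in_i\alpha_i=\sum d_in_i\gamma_i+1$ is even. But
$\sum d_in_i\gamma_i\equiv\Delta/2\equiv0$ modulo $2$. The claim follows.

Now $9e+1\le\delta\le8e+4$. Since $n_1\mid e+1$ and $d_1\ne7$, we get $e=1$,
$\delta=12$, $n_1=2$ and $\ell=1/8$. As $\ell_1\ge1/24$, no $d_i$ equals $1$.
Also $L_2+L_3=12c_1-1<1/3$, and equality holds in Lemma~\ref{pick}.

Let $w$ be the primitive vector in the direction of $v_2-v_1$. Then
$x+\xi\equiv\frac{11}{12}v_1+\frac14w$ and $\frac12(v_1+w)\in\Lambda$. From
this and the symmetric computation at $v_2$,
$$
2x\equiv\tfrac13v_1-2\xi\equiv\tfrac13v_2-2\xi .
$$
The positive numbers $\det(v_1,\xi)$ and $\det(\xi,v_2)$ have sum $L_2+L_3$.
So $\det(v_1,\xi)<L_3$ or $\det(\xi,v_2)<L_2$. Accordingly, the first vector is
a low lift of $g^2$ at $p_3$, or the second is one at $p_2$. Its age is
$\frac13+2L_i/\delta_i<\frac23$, against \eqref{star}.

\subsubsection{Subcase: all active points are Gorenstein}
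By \eqref{count} there are one or two active points, and the sum of the $L_i$
at inactive points is at most $Gc$. Let $j$ be the order of $x+\xi$ in
$\Lambda_\RR/\Lambda$. It is enough to show that, for inactive $p_i$,
\begin{equation}\label{j}
jG\le9n_i,\qquad j(1+G/\delta_i)\le9 .
\end{equation}
Indeed, $g^j$ is given by $-j\xi$. This vector lies in the cone where $z_i$ is
largest, which is the cone of an inactive point $p_i$. It is a low lift there
because $jL_i<n_i$. Its age is $jL_i/\delta_i\le jGc/\delta_i<1-jc$, against
\eqref{star}.

Let $p_1$ be active. Then $z_1(x+\xi)\in\ZZ$, so $x+\xi\equiv\theta w$ with $w$
as above. For $i=2,3$ we have $\delta_iz_i(x+\xi)\in n_i\ZZ$ and
$\delta_iz_i(w)=\pm\Delta/d_1$. Therefore $j$ divides $Mh/d_1$, where
$h=(n_2,n_3)$. The equation
$$
d_1+d_2n_2^2+d_3n_3^2=Mn_2n_3
$$
shows that $h^2\mid d_1$. By \eqref{list}, the case $d_1=4$, $h=2$ is
excluded by parity, and in the other cases with $h>1$ we have $Mh=d_1$. So
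$jd_1\mid M$ or $j=1$. In particular $jd_1\le9$.

Suppose that only $p_1$ is active, so that $G=d_1$. It remains to prove that
$j+jd_1/\delta_i\le9$. If $\delta_i\ge2$, this holds because $j\le6$ for
$d_1=1$ and $j\le4$ for $d_1\ge2$. If $\delta_i=1$, then $d\ge5$. The
inequality is clear for $M\le4$. For $(1,2,3)$ we have $d_1\ge2$, so the left
side is at most $3+6$. For $(1,1,5)$ we have $d_1=5$ and $j=1$, because
$2+5n^2=5n$ has no solutions.

Suppose that $p_1$ and $p_2$ are active. Then $z_2(\theta w)\in\ZZ$, so
$j\mid b_2$. Hence
$$
j(1+G/\delta_3)\le b_2\Delta/\delta_3=d\le9 .
$$
If $n_3\ge2$, the first inequality in \eqref{j} follows from
$jd_1,jd_2\le9$. If $n_3=1$, then $\sum d_i=M$ and $jG\le M/d_1+M/d_2$. This
is at most $9$ for the five such triples in \eqref{list}.
\end{proof}

\begin{lemma}\label{one}
$\dim T\ne1$.
\end{lemma}

\begin{proof}
Let $T=\CC^*$. We use the structure theory of $\CC^*$-surfaces \cite{OW}. The
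automorphism $g$ induces an automorphism $\bar g$ of the rational quotient
$\PP^1$. Since $\rho(S)^g=1$, there are two possibilities. Either $S$ is a
{\it cone}: one of the source and the sink is a curve, and all fibers are
irreducible. Or both are points, and the reducible fibers lie over a single
$\bar g$-orbit $O$ and have two components each; then $\rho(S)=|O|$.

Fix a rational function $\chi$ of weight $1$. A component of a fiber is given
by a primitive vector $(l,p)$, where $l$ is its multiplicity and $p$ is the
order of $\chi$ along it. We call $p/l$ its slope. Let $\Sigma^+$, respectively
$\Sigma^-$, be the set of points of $\PP^1$ where the component meeting the
source, respectively the sink, is multiple. These sets agree outside $O$. They
have at most three elements, because $S$ is klt.

Suppose that $\bar g$ fixes a point $\infty$ with
$|\Sigma^\pm\setminus\{\infty\}|\le1$ for both signs. Following \cite{IS},
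filter the weight spaces of $H^0(-nK_S)$ by the order at $\infty$. The space
of weight $u$ has the form $H^0(\PP^1,\sum\lfloor\Phi_y(n,u)\rfloor y)$. The
concave functions $\Phi_y$ are linear on both sides of one common ray. For
divisible $n$, on each side at most one $\Phi_y$ with $y\ne\infty$ takes
non-integral values. So the associated graded ring is the semigroup ring of
all lattice points of a cone. We obtain an equivariant degeneration to a normal
toric surface, which contradicts Lemma~\ref{degenerate} and the choice of $T$.

Such a point $\infty$ exists if $|\Sigma^\pm|\le2$ and $\bar g$ fixes
$\Sigma^+\cup\Sigma^-$ pointwise. So, after inverting $T$ if necessary, either
$\Sigma^+$ consists of two points interchanged by $\bar g$, or the source is a
point and $|\Sigma^+|=3$.

Note that a cyclic T-point whose branches are interchanged by $g$ has index at
most $2$. Indeed, a lift of $g$ commutes with $\boldsymbol\mu_n(1,-1,a)$.

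\subsubsection{Subcase $|\Sigma^+|=2$, $O\ne\emptyset$, $O\ne\Sigma^+$}
Then $\Sigma^-=\Sigma^+$, and the singular points over $O$ are Du Val. Let
$\delta^\pm$ be the orders of the source and the sink. The two reduced fibers
over $\Sigma^+$ are numerically equivalent and their sum is anticanonical.
Hence $d=4/\delta^++4/\delta^-$. The torus acts with equal weights on the two
branches, and these fibers are multiple. So neither point has type
$\frac1\delta(1,1)$. Thus $\delta^\pm\ge3$, and $\delta^\pm\ge8$ at a
non-Gorenstein point. We are in one of the cases of Lemma~\ref{low}.

\subsubsection{Subcase $|\Sigma^+|=2$, and $O=\Sigma^+$ or $S$ is a cone}
Now $S$ is toric. Its polygon is a trapezoid or a triangle on which $g$ acts by
a reflection. Let the primitive character invariant under the reflection have
angle $\frac12+\eta$, $|\eta|<\frac12$. Let $n^+$ and $-n^-$ be its extreme
values on the polygon; then $n^\pm\le2$. At the top, $g$ either interchanges
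the coordinates $x,y$ of \ref{T} or acts by an involution on the $T$-fixed
curve. In both cases it has an age $\frac12+(\frac12+\eta)/n^+$. Likewise it
has an age $\frac12+(\frac12-\eta)/n^-$ at the bottom. By \eqref{star} we get
$n^\pm=1$ and $|\eta|\le c$. By symmetry we may assume that $\eta>0$. Thus
$$
S=\{w_1w_2=u^av^b\}\subset\PP(1,1,r,r),\qquad a+b=2r,\quad r\in\{1,2,4\}.
$$
Under $g^2$ the coordinates $u,v,w_1,w_2$ have angles $2\eta,0,\beta,\beta$,
where $\beta=\{a/2+a\eta\}$.

If $\beta<1/2$, then $g^2$ has age $2\eta$ at the top. So
$\tau:=1-\beta\le1/2$. If $r=4$, then at the $w_1$-point the index-one cover
has coordinates of angles $\tau/2$, $\tau/2+4\eta$, $\tau/2+2\eta$, and the
age is $\tau/2+2\eta<1/2$. If $r\le2$, then $a$ is odd. For $a=3$ the age of
$g^2$ at the $w_1$-point is $\tau+2\eta=\frac12-\eta$. For $a=1$ the age of
$g^4$ at the top is $4\eta$. Each of these contradicts \eqref{star}.

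\subsubsection{Subcase $|\Sigma^+|=3$}
The source is a Du Val point of type $D$ or $E$. We can normalize the slopes at
the source to be $1/r_y$ for $y\in\Sigma^+$, where $(r_y)$ is a Platonic
triple, and to be integers with sum $-1$ elsewhere. We list the possible
surfaces using the criterion in \ref{T}, and find their degrees from
\eqref{noether}.

If $S$ is a cone, its fixed curve carries points $\frac1{r_y}(1,1)$. So $S$ is
$D_4+3A_1$ with $d=2$, or $D_6+2A_1+[4]$ with $d=1$. If $S$ is not a cone and
$O\cap\Sigma^+=\emptyset$, then the sink is also of type $D$ or $E$, and $S$ is
Gorenstein with $d=1$.

Let $O\subset\Sigma^+$, and put $r=r_y$ for $y\in O$. Suppose first that
$|\Sigma^-|=3$. The sink is Du Val. So $r_y=2$ outside $O$, the second slope
over $O$ is $q-1/l$ with $q\in\ZZ$, and the sum of the slopes gives
$|O|q=|O|-1$. Hence $|O|=1$ and $q=0$. The cone $\langle(r,1),(l,-1)\rangle$
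gives a T-point only for $r=l=2$. Then $S$ is $2D_4+[4]$ with $d=1$.

Suppose now that $|\Sigma^-|\le2$. The second slope over $O$ is an integer
$-q\le0$. The cone $\langle(r,1),(1,-q)\rangle$ gives a T-point only for $q=0$
or $q=r-2$. The sink is obtained by contracting a chain of curves with
self-intersections $-r_1,-b,-r_2$. Here $b=1+|O|q$, and the $r_i$ are the
multiplicities at the points of $\Sigma^+\setminus O$, omitted if absent. For
$q=r-2>0$ the chain is
$$
[2,b,2],\qquad [2,b,3]\ (b=2,3,4),\qquad [2,2,4],\qquad [2,2,5]
\quad\text{or}\quad[2,3].
$$
Only $[2,2,2]$ is a T-point, and it gives $D_5+A_3+[4]$ with $d=1$. For $q=0$
the sink is a T-point in exactly the following cases.
$$
\begin{array}{c|c|c|l|c}
|O|&r_i&r&\text{singularities}&d\\ \hline
1&2,3&2,3,4,5&D_5,\ E_6,\ E_7,\ E_8&4,3,2,1\\
1&2,4&2,3&D_6+A_1,\ E_7+A_1&2,1\\
1&3,3&2&E_6+A_2&1\\
1&2,6&2&D_8+[4]&1\\
2&2&2,3&D_4,\ E_6&4,2\\
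2&3&2&D_5+A_1&2\\
2&5&2&D_7+[4]&1\\
3&-&2&D_4&3
\end{array}
$$
Lemma~\ref{low} excludes all these surfaces except the two of degree $4$. On
both of them the fixed points over $O$ are smooth, with $T$-weights $(1,-2)$.

In the case $D_5$ we have $\bar g=1$, so $g$ is the element of $T$ of some
angle $\theta\in(0,1)$. The source has weights $(2,3,4)$ and an equation of
weight $8$. The sink has weights $(-2,-3)$. The age at the source is $\theta$
for $\theta$ in $(0,\frac18)$, $(\frac12,\frac58)$ or $(\frac23,\frac78)$. The
age over $O$ is $1-\theta$ on $(\frac18,\frac12)$. The age at the sink is
$4-5\theta$ on $(\frac58,\frac23)$ and $5-5\theta$ on $(\frac78,1)$. So some
age is less than $7/8$, against \eqref{star}.

In the case $D_4$ the source is $z^2=y(x^2-y^2)$, and $x,y,z$ have angles
$2\theta+\frac12$, $2\theta$, $3\theta$. The coordinates at the sink have
angles $-\theta$ and $\frac12-2\theta$. So $g$ has ages
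$$
\tfrac12+\{4\theta\}+\{3\theta\}-\{6\theta\}\qquad\text{and}\qquad
\{-\theta\}+\{\tfrac12-2\theta\}.
$$
Both exceed $8/9$ only for $\theta$ in $(\frac16,\frac{11}{54})$,
$(\frac7{18},\frac{29}{54})$ or $(\frac56,\frac{47}{54})$. The element
$g^2\in T$ has angle $\tau=\{2\theta\}$. If $\tau\in(\frac13,\frac{11}{27})$,
its age over $O$ is $1-\tau$. If $\tau\in(\frac79,1)$, its age at the sink is
$3-3\tau$. If $\tau\in(0,\frac2{27})\cup(\frac23,\frac{20}{27})$, its age at
the source is $\tau$. All these are less than $7/9$, against \eqref{star}.
\end{proof}

\begin{lemma}\label{zero}
$\dim T\ne0$.
\end{lemma}

\begin{proof}
Suppose that $T$ is trivial. Then every $g$-invariant effective divisor
$\Gamma\sim_\QQ-K_S$ is lc. Otherwise tie-breaking on $S/\langle g\rangle$ and
the connectedness theorem give an invariant lc pair $(S,\Gamma')$ with a unique
lc place, where $\Gamma'\sim_\QQ-\lambda K_S$ and $\lambda<1$. By Zhuang's
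criterion \cite[Theorem 4.12]{X}, such a place defines a non-trivial test
configuration with klt central fiber. It is $g$-equivariant, against
Lemma~\ref{degenerate} and the choice of $T$.

Take a $g$-invariant $D\in|-K_S|$. Since $(S,D)$ is lc, $D$ is either a smooth
elliptic curve in the smooth locus of $S$, or a cycle of $r\ge1$ rational
curves. In the second case $S$ is smooth along $D$ outside the nodes, and
$(S,D)$ is toric at the nodes. Outside $D$ the surface is Gorenstein.

\subsubsection{Subcase: $D$ is a cycle}
The automorphism $g$ is transitive on the components of $D$. Indeed,
$\rho(S)^g=1$, so a proper invariant part of $D$ could be scaled to a non-lc
divisor $\Gamma$. If $g$ fixes a node of order $\delta$, then $d\delta\le4$.
For otherwise the transform of $D$ on the blow-up of this node with equal
weights has square $d-4/\delta>0$. It is then big, which again yields a non-lc
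invariant $\Gamma$.

Suppose that $g$ rotates the cycle. Realize the cones of two consecutive nodes
as $\langle v_0,v_1\rangle$ and $\langle v_1,v_2\rangle$ in one lattice, using
the normal cone of the component joining them. Then $v_0+v_2=\kappa v_1$ and
$d/r=(2-\kappa)/\delta$. The automorphism $g$ induces the lattice map
$v_0\mapsto v_1\mapsto v_2$, of determinant $1$ and trace $\kappa$. The linear
part of $g^r$ at the nodes is an element of the torus fixed by this map. Its
order therefore divides $2-\kappa$, and $g$ has order at most
$r(2-\kappa)=d\delta$.

For $r=1$ this is at most $4$. For $r\ge2$ the intersection matrix of $D$ has
eigenvalues $(2\cos(2\pi i/r)-\kappa)/\delta$, $0\le i<r$. By the Hodge index
theorem $\kappa\ge2\cos(2\pi/r)$. So the order is at most
$4r\sin^2(\pi/r)\le9$, against \ref{assume}.

Suppose that $g$ reflects the cycle. Then $r\le2$ and the nodes are fixed, so
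$d\delta\le4$ at each of them. By Lemma~\ref{low} we have $d=4$ and $\delta=1$.
If $r=1$, then $g^2$ acts trivially on $D$, so $g^2=1$. If $r=2$, then $g^2$
has angles $(\theta,\theta)$ and $(-\theta,-\theta)$ at the nodes. The
components have self-intersection $0$, so $\theta=-\theta$ and $g^4=1$.

\subsubsection{Subcase: $D$ is smooth}
Let $j$ be the order of $g$ on $D$, and let $e$ be the order of $g^j$. The
quotient $S/\langle g^j\rangle$ is a Gorenstein del Pezzo surface of degree
$ed$, so $ed\le9$. If $g$ acts on $D$ by a translation, then $j\mid d$ and
$je\le9$. So $j\in\{2,3,4,6\}$. Since $je\ge10$, and $d\ge4$ by
Lemma~\ref{low}, we get $d=4$, $e=2$, $j=6$.

Let $\theta\in\{\frac16,\frac56\}$ and $\psi$ be the tangent and normal angles
at the unique fixed point $p\in D$; then $6\psi=\frac12$. The $2$-form with a
pole along $D$ has angle $\theta$. So ages outside $D$ are congruent to
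$\theta$, and by \eqref{star} they exceed $1$. As $S$ is an intersection of two
quadrics, Lemma~\ref{step} shows that the age at $p$ is at most $1$. Hence
$(\theta,\psi)=(\frac16,\frac34)$ or $(\frac56,\frac1{12})$.

The element $g^4$ has order $3$ and two more fixed points on $D$, with a common
normal angle $\psi'$. The three normal angles of $g^4$ add up to $D^2$ times
its tangent angle. So $4\psi+2\psi'\equiv4\theta$. In the first case
$\psi'=\frac13$, and $g^2=g^6g^{-4}$ has age $\frac13+\frac16$ at these points.
In the second case $\psi'=0$, and $g^4$ has age $\frac13$. Both contradict
\eqref{star}.
\end{proof}

By Lemmas~\ref{two}, \ref{one} and \ref{zero}, the model chosen in \ref{assume}
does not exist. Together with Example~\ref{example} this proves
Theorem~\ref{main}.

\end{document}
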